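\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sectorwise topological recursion\\ for quantum curves of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the loop equations of a linear differential operator of arbitrary order $r$ with rational coefficients, to all orders of the topological expansion and exactly in $\hbar$. The operator may have any number of regular and irregular singular points, each of generic local type. This extends the sectorwise solution of Chekhov, Eynard and Marchal, which concerns $r=2$ and a polynomial potential. Each cut is replaced by $r(r-1)/2$ parallel contours, and the sheets between them carry a chain of flags of solutions. We prove that a solution with fixed filling fractions exists if and only if the $\A$-period matrix of the first kind functions is invertible. The solution is then unique and symmetric, it satisfies the loop equations of all spins up to $r$, and it is given by a quadratic recursion. The construction applies to an open dense set of operators of full measure, whereas invertibility fails for some quartic Schr\"odinger operators. We also obtain the variational formulas in the potentials and, up to functions of the filling fractions, the free energies of every genus.
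\end{abstract}

\section{Introduction}

The topological recursion computes the large-size expansion of Hermitian matrix models from an algebraic curve \cite{EO}. When a $\beta$-ensemble is expanded at a fixed value of the parameter $\hbar$ that measures the deviation from $\beta=1$, this curve gives way to a linear differential operator, called a quantum curve. For $(\hbar\partial)^2-U(x)$ with $U$ a polynomial of even degree, the corresponding recursion was developed in \cite{EM,CEM1,CEM}. In the sectorwise version \cite{CEM}, every even Stokes sector carries its own decreasing solution. The main theorems of that paper state that the resulting functions $W_n^{(h)}$ satisfy the loop equations and are symmetric, provided a certain period matrix has full rank. Its concluding section asks for two extensions: to logarithmic potentials, and to differential equations of any order.

In this paper we carry out both extensions at once. We consider operators
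\[
L=(\hbar\partial)^r+U_1(x)(\hbar\partial)^{r-1}+\dots+U_r(x)
\]
with rational coefficients, whose singular points are either regular and nonresonant, or irregular with distinct leading exponents. Theorem~\ref{main} solves the loop equations and shows that the rank condition is necessary as well as sufficient. Theorem~\ref{generic} shows that the hypotheses hold for almost every $L$, and that the rank condition can fail already for $r=2$.

Several parts of the problem have been studied before. Berg\`ere, Eynard, Marchal and Prats-Ferrer \cite{BEMP} gave a recursion for the higher order operators of the two-matrix $\beta$-model in the completely degenerate (Bethe ansatz) case. Chekhov, Eynard and Ribault \cite{CER} applied the method to Fuchsian equations of order two and computed two orders of the Liouville three-point function. The closest work in higher order is that of Belliard and Eynard \cite{BE} on Fuchsian operators. They derive a recursion as a necessary consequence of axioms for the current correlators, and they assume that these axioms are compatible. A non-commutative recursion for Whittaker vectors of $W$-algebras is constructed in \cite{BBCC}. To our knowledge, existence and symmetry of the correlation functions have not been proved for operators of order $r>2$ with generic monodromy and Stokes data.

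The main step is the following. For $r>2$, an even sector selects a flag of solutions, and the flags on the two sides of a cut are in general position. We join them by a chain of flags in which one subspace changes at a time, and we give each step its own contour. Across a single contour the problem is of order two. The number of contours is exactly the number of filling fractions needed to parametrize $L$, and the recursion remains quadratic for every $r$.

We borrow several ideas. The relation between flags and factorizations of $L$ is classical, and it underlies the treatment of the Bethe ansatz in \cite{MV}. The loop equations are written with the Miura transformation \cite{FL}, as for conformal matrix models \cite{KMMMP}. Quadratic loop equations for several species of particles appear in \cite{BEO}, and ordered systems of $r(r-1)/2$ screening charges appear in \cite{CPT}. Our master operator is a version, for several complex contours, of the one studied on the real line in \cite{DGM,DG}. Symmetry is proved by the commutator argument for Airy structures \cite{KS,ABCO}.

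We construct the sheets and resolvents in Sec.~\ref{s2}, and the $\A$-cycles and first kind functions in Sec.~\ref{s3}. The recursion kernel is defined in Sec.~\ref{s4}, and the main theorem is stated in Sec.~\ref{s5}. Sec.~\ref{s6} treats deformations and the free energy, and Sec.~\ref{s7} explains the link with eigenvalue models. The three appendices contain the proofs of Theorems~\ref{main} and~\ref{generic}.

\section{Differential equation and resolvents}\label{s2}

\subsection{Solutions and formal data}

Fix $\hbar\in\C^*$, an integer $r\ge2$, a finite set $S\subset\mathbb P^1$ containing $\infty$, and integers $m_p\ge0$ for $p\in S$. We put $X=\mathbb P^1\setminus S$ and assume that
\[
d:=\sum_{p\in S}(m_p+1)-2\ \ge 1 .
\]
The local coordinate at $p$ is $u=x-p$, or $u=1/x$ at infinity. Choose smooth functions $\sigma>0$, $w\ge1$, $\ell\ge0$ on $X$ such that near each $p$
\[
\sigma=|x-p|\quad(\sigma=|x|\text{ at }\infty),\qquad w=|u|^{-m_p},\qquad \ell=-\log|u| .
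\]
Distances are measured in the metric $|dx|/\sigma$. A neighborhood of $p$ is then a half-cylinder with height function $\ell$. We write $A\lesssim B$ for $|A|\le{\rm const}\,|B|$. If the distance between $x$ and $\lambda$ is bounded below, then
\begin{equation}\label{sep}
\max(\sigma(x),\sigma(\lambda))\lesssim x-\lambda .
\end{equation}

The coefficients $U_k$ of $L$ are rational, regular on $X$, and satisfy $U_k\lesssim(w/\sigma)^k$. Throughout the paper $L$ has \emph{generic local type}. This means that at each $p$ there is a basis of formal solutions
\begin{equation}\label{formal}
e^{q_a}\,u^{\theta_a}(1+O(u)),\qquad a=1,\dots,r,
\end{equation}
where the $q_a$ are polynomials in $1/u$ of degree at most $m_p$ without constant term, and where, for $a\ne b$,
\[
\deg(q_a-q_b)=m_p\quad\text{if }m_p\ge1,\qquad\qquad \theta_a-\theta_b\notin\mathbb Z\quad\text{if }m_p=0 .
\]
The case treated in \cite{CEM} is $r=2$, $S=\{\infty\}$, $m_\infty=d+1$, $U_1=0$.

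Let $F_1\subset\dots\subset F_r$ be a complete flag of local solutions. Let $D_a$ be the Wronskian of a basis of $F_a$, with $D_0=1$. Then
\begin{equation}\label{fact}
L=(\hbar\partial-y_r)\cdots(\hbar\partial-y_1),\qquad y_a=\hbar\,\partial\log(D_a/D_{a-1}).
\end{equation}
Conversely, a factorization determines the flag $F_a=\ker B_a$, where $B_a=(\hbar\partial-y_a)\cdots(\hbar\partial-y_1)$.

The numbered basis \eqref{formal} gives in this way formal Laurent series $y_{a,p}$. Let $Y_a$ be the sum of their polar parts at the finite points of $S$ and of the polynomial part of $y_{a,\infty}$. We define the \emph{potentials} $V_a$ and the numbers $t_a$, for $1\le a\le r-1$, by
\[
V_a'=Y_{a+1}-Y_a,\qquad \sum_{b\le a}(y_{b,\infty}-Y_b)=\frac{t_a}{x}+O(x^{-2}).
\]
We have $U_1=-\sum_aY_a$. Once the numbering is fixed, the first $m_p+1$ Laurent coefficients of the $y_{a,p}$ and those of the $U_k$ determine each other. Indeed, the leading ones are related through the characteristic or indicial polynomial, and each further order is a linear system with a nonzero Vandermonde determinant. For $k\ge2$, prescribing these coefficients imposes $d+2$ independent conditions on the $(kd+1)$-dimensional space of possible $U_k$. Hence the operators with given $(Y,t)$ form an affine space over
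\[
\PP=\Bigl\{\sum_{k=2}^rP_k(\hbar\partial)^{r-k}:\ P_k\text{ rational, regular on }X,\ \ P_k=o(w^{k-1}\sigma^{-k})\text{ at }S\Bigr\}.
\]
Its dimension is the \emph{genus}
\begin{equation}\label{genus}
\mathfrak g=\sum_{k=2}^r\bigl((k-1)d-1\bigr)=dN-(r-1),\qquad N=\frac{r(r-1)}2 .
\end{equation}

\subsection{Stokes sectors and their flags}

Let $m_p\ge1$. Choose a ray at $p$ on which the leading terms of the $q_a$ have distinct real parts, and number them so that $\Re q_1<\dots<\Re q_r$ far out on it. Rotations by multiples of $\pi/m_p$ give $2m_p$ rays. They are alternately \emph{even}, with the same order, and \emph{odd}, with the reverse order.

We use the following classical theorem \cite{Sib,BJL,JMU}. On a slight enlargement of the sector between two consecutive rays there is a unique basis of solutions $\psi_a$ asymptotic to \eqref{formal}. The expansions can be differentiated, the basis depends holomorphically on $L$, and the expansions are locally uniform in $L$.

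The narrow overlaps of these sectors are called the even and odd \emph{ends}. The flag of an even end is $F_a=\langle\psi_1,\dots,\psi_a\rangle$, and that of an odd end is $F_a=\langle\psi_r,\dots,\psi_{r-a+1}\rangle$. Both are filtrations by growth, so they do not depend on which of the two adjacent bases is used.

If $m_p=0$, the series \eqref{formal} converge to solutions $\psi_a$. For finite $p$, choose a real $\tau$ and a numbering such that $\Re((1+i\tau)\theta_a)$ is strictly increasing in $a$. Such a point is approached along the spirals $u=u_0e^{-(1+i\tau)\ell}$, $|u_0|=1$, and it counts as one odd end. If $m_\infty=0$, we number the solutions at infinity arbitrarily and count infinity as one even end. The flags of these ends are given by the same formulas as above.

We keep the rays and the slopes $\tau$ fixed. Let $\M$ be the set of operators, with their numberings, for which these choices are allowed. The corresponding data $(Y,t)$ fill a convex open set with the resonance hyperplanes removed. Thus $\M$ is a connected complex manifold. Every operator of generic local type belongs to some $\M$.

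\subsection{Sheets}

A \emph{system of cuts} consists of $d$ disjoint simple smooth arcs in $X$ that begin and finish at odd ends, along rays or along spirals of the chosen slope. We require every odd end to receive an arc. We also require every component of the complement to be a disc containing exactly one even end; the disc is punctured at infinity if that end is a regular singular point.

Such systems exist. Around each even ray draw a small arc joining the adjacent odd sectors, omitting one even ray at infinity if $m_\infty\ge1$. Outside these arcs, connect the points that have odd ends by a tree. This uses $d$ arcs.

Fix a reduced word $(a_1,\dots,a_N)$ for the longest permutation of $r$ elements. Replace each cut by $N$ parallel oriented copies, of successive \emph{types} $a_1,\dots,a_N$. Let $\Gamma$ be the set of these $dN$ \emph{contours}, let $a(\gamma)$ be the type of $\gamma$, and let $\Gamma_a$ be the union of the contours of type $a$. The components of the complement of all contours are the \emph{sheets}. Those containing an even end are the \emph{main sheets}. For small $\eta$, the $\eta$-neighborhoods $\Omega_\gamma^\eta$ of the contours are disjoint strips. Their union is denoted by $\Omega^\eta$.

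Two flags are \emph{transversal} if $F_a\cap F'_{r-a}=0$ for all $a$. A \emph{gallery} is a sequence of flags $F^0,\dots,F^N$ in which $F^{j-1}$ and $F^j$ differ exactly in their subspace of dimension $a_j$. We need the Bruhat decomposition in the following form \cite[\S8.3]{Spr}.
\begin{quote}
(B) For fixed $F^0$, the last flag defines an isomorphism from the variety of galleries onto the variety of flags transversal to $F^0$.
\end{quote}
For example, if $r=3$ and the word is $(1,2,1)$, one first moves the line to the intersection of the two planes, then moves the plane, and then moves the line again.

\subsection{Resolvents}

\begin{definition}\label{sw}
A \emph{sectorwise factorization} of $L$ is a factorization \eqref{fact} on each sheet, with holomorphic $y_a$ that continue holomorphically to a fixed distance beyond each bank, such that the \emph{resolvents} $\omega_a=\sum_{b\le a}(y_b-Y_b)$ have the following properties.
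\begin{enumerate}
\item[(i)] $\omega_a$ has a jump, not identically zero, across each contour of type $a$. It has no jump across the other contours.
\item[(ii)] For some $\delta>0$, we have $\omega_a\lesssim\sigma^{-1}e^{-\delta\ell}$ at the finite points of $S$ and $\omega_a-t_a/x\lesssim\sigma^{-1}e^{-\delta\ell}$ at infinity. The same holds for the continuations.
\end{enumerate}
\end{definition}

Thus $y_a=Y_a+\omega_a-\omega_{a-1}$, with $\omega_0=\omega_r=0$. Give each main sheet the flag of its even end, and consider three conditions.
\begin{enumerate}
\item[(G1)] The flags on the two sides of each cut are transversal. By (B), this assigns a flag to every other sheet.
\item[(G2)] The flag of each sheet is transversal to the flag of every odd end that the sheet reaches.
\item[(G3)] For each $x\in X$, the flag of some sheet, continued to $x$ along some path, has no Wronskian $D_a$ vanishing at $x$.
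\end{enumerate}

\begin{proposition}\label{flags}
A sectorwise factorization exists, after a compactly supported deformation of the contours, if and only if \textup{(G1)--(G3)} hold. It is then given by the flags just described. It persists for nearby operators with the same contours, it depends holomorphically on $L$, and \textup{(ii)} is locally uniform in $L$.
\end{proposition}

\begin{proof}
Assume (G1)--(G3). Property (i) follows from the definition of a gallery. On the two sectors adjacent to an even ray, and at a regular infinity, $y_a$ is asymptotic to $y_{a,p}$. At an odd end, expand $D_a$ in the Wronskians of the $a$-element subsets of the local basis. By (G2), the Wronskian of $\psi_1,\dots,\psi_a$ has a nonzero coefficient. It dominates the others by a factor of at least $e^{\delta\ell}$. This proves (ii), and it shows that the $y_a$ have finitely many poles in each closed sheet.

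Move the contours slightly off these poles, and let $s$ be a remaining pole. By (G3) there is a path to $s$ from a sheet whose flag arrives at $s$ without a pole. We may take it simple and transverse to the contours. After a small perturbation, it avoids, except at $s$, the poles of the flags of all the sheets it meets, continued along it. Push the contours along this path, so that a thin finger of the initial sheet covers $s$. This removes one pole and creates none. After finitely many such moves we have a sectorwise factorization.

Conversely, suppose one is given. Across a contour of type $a$ only $y_a$ and $y_{a+1}$ jump. Hence $B_k$ does not jump for $k\neq a$; for $k>a$ this is seen by dividing $L$ by its left factor. The flags across a cut therefore form a gallery. If a solution $\psi$ lies in $F_k\setminus F_{k-1}$, then
\[
B_{k-1}\psi=c\,\exp\Bigl(\hbar^{-1}\!\int y_k\Bigr),\qquad c\ne0 .
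\]
Take $\psi=\psi_b$ at an even end. Comparing growth on an even ray gives $k\le b$, and comparing monodromy at a regular infinity gives $k=b$. So each main sheet carries the flag of its even end, and (B) gives (G1). At an odd end, (ii) says that $D_a$ has the size of the dominant Wronskian, which is (G2). Condition (G3) is clear.

The last assertion follows from the holomorphic dependence of the flags, the uniformity of the expansions near $S$, and compactness away from $S$.
\end{proof}

\begin{remark}
For $r=2$, (G3) follows from (G1), because independent solutions have no common zero. Conditions (G1) and (G2) follow from the genericity assumed in \cite{CEM}. The finger moves take the place of the assignment of zeros of $\psi$ to $\A$-cycles made there.
\end{remark}

Let $C$ be the Cartan matrix of $A_{r-1}$, so that $C_{aa}=2$, $C_{a,a\pm1}=-1$, and the other entries vanish. Put
\begin{equation}\label{T}
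T=\frac12\sum_{b,c}C_{bc}\,\omega_b\omega_c+\sum_b(\hbar\omega_b'-V_b'\omega_b).
\end{equation}
Multiplying out \eqref{fact} gives two identities, which hold for arbitrary functions $\omega_b$. First,
\begin{equation}\label{U2}
U_2=\sum_{a<b}Y_aY_b-\hbar\sum_a(r-a)Y_a'-T .
\end{equation}
Second, for each $a$,
\begin{equation}\label{local}
L=A\circ\bigl[(\hbar\partial)^2-(y_a+y_{a+1})\hbar\partial+Z-T\bigr]\circ B_{a-1},
\end{equation}
where $A=(\hbar\partial-y_r)\cdots(\hbar\partial-y_{a+2})$ and $Z=y_ay_{a+1}-\hbar y_a'+T$. None of $A$, $B_{a-1}$, $y_a+y_{a+1}$ and $Z$ involves $\omega_a$. Thus $\omega_a$ enters $L$ only through $T$.

\section{Quantum Riemann surface}\label{s3}

In Secs.~\ref{s3}--\ref{s5}, $L$ is an operator with a sectorwise factorization.

\subsection{$\A$-cycles and filling fractions}

The cycle $\A_\gamma$ is the positively oriented boundary of a thin strip around $\gamma$. All integrals $\oint$ include the factor $1/2\pi i$, and $\oint_\A=\sum_\gamma\oint_{\A_\gamma}$. On $\Omega^\eta_\gamma$ we write $V$ for $V_{a(\gamma)}$.

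Let $2\pi i\rho$ be the jump of $\omega_{a(\gamma)}$ across $\gamma$, right side minus left side. It is holomorphic on $\Omega^\eta$, and $\rho\lesssim\sigma^{-1}e^{-\delta\ell}$. By (ii) and Cauchy's formula,
\begin{equation}\label{dens}
\omega_a(x)=\int_{\Gamma_a}\frac{\rho(\lambda)\,d\lambda}{x-\lambda}.
\end{equation}
The \emph{filling fractions} are $\epsilon_\gamma=\int_\gamma\rho\,d\lambda$. They satisfy $\sum_{a(\gamma)=a}\epsilon_\gamma=t_a$.

Fix a point $x_*\in X$ away from the strips. If $x$ stays at a distance bounded below from $\lambda$ and from $x_*$, then \eqref{sep} gives
\begin{equation}\label{ker}
\frac1{x-\lambda}-\frac1{x-x_*}\ \lesssim\ \frac{\min(1,e^{\ell(\lambda)-\ell(x)})}{\sigma(x)}\ \le\ \frac{e^{\delta\ell(\lambda)-\delta\ell(x)}}{\sigma(x)},\qquad0\le\delta\le1 .
\end{equation}

\begin{lemma}\label{H}
Let $\nu$ be holomorphic on $\Omega^\eta$, with $|\nu|\le\sigma^{-1}e^{-c\ell}$ and $c>0$. Then $\hat\nu_a(x)=\int_{\Gamma_a}\nu(\lambda)\,d\lambda/(x-\lambda)$ continues from either side of each contour to the whole strip. For $\delta<\min(c,1)$, this function and its continuations satisfy, away from $x_*$ and uniformly in $\nu$,
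\[
\hat\nu_a(x)-\frac1{x-x_*}\int_{\Gamma_a}\nu\,d\lambda\ \lesssim\ \sigma(x)^{-1}e^{-\delta\ell(x)} .
\]
\end{lemma}

\begin{proof}
Away from the contours, integrate \eqref{ker}. For $x$ in one half of a strip, first displace the contour by $\eta/2$ into the other half. The continuation from the opposite side differs by $\pm2\pi i\nu(x)$.
\end{proof}

On $\Omega^\eta_\gamma$ we put $H\nu=\sum_bC_{a(\gamma)b}\,\hat\nu_b$, where $\hat\nu_{a(\gamma)}$ stands for the mean of its two continuations. Let $\Lambda\nu$ be the primitive of $H\nu$ that vanishes at a fixed base point of each contour. By Lemma~\ref{H}, $\sigma H\nu$ is bounded, and so $\Lambda\nu\lesssim1+\ell$. If all the integrals $\int_\gamma\nu$ vanish, then $\Lambda\nu$ is bounded.

By \eqref{U2}, $T$ has no jump. Written out, this is
\begin{equation}\label{eq}
\hbar\rho'=(V'-H\rho)\,\rho .
\end{equation}
In particular, $\rho$ has no zeros in the strips. Moreover, far out on the half-lines of a strip that are parallel to its contour,
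\begin{equation}\label{decay}
\frac{d}{d\ell}\log|\sigma\rho|\le-c\,w\qquad\text{for some }c>0 .
\end{equation}
At an irregular point this holds because the leading term of $V_a/\hbar$ is that of $q_{a+1}-q_a$. At a regular point the derivative tends to $-\Re\bigl((1+i\tau)(\theta_{a+1}-\theta_a)\bigr)$.

\subsection{First kind functions}

We write $x^a$ for a point $x$ together with a type $a\in\{1,\dots,r-1\}$.

\begin{definition}
A function $W(x_1^{a_1},\dots,x_n^{a_n})$ is \emph{admissible} if it is holomorphic for $x_i\in X\setminus\Gamma_{a_i}$ and there is $\delta>0$ such that, for every $\eta>0$,
\[
W\lesssim\prod_i\sigma(x_i)^{-1}e^{-\delta\ell(x_i)}\qquad\text{when all }\operatorname{dist}(x_i,\Gamma_{a_i})\ge\eta .
\]
It is \emph{normalized} if all its $\A$-periods vanish in each variable.
\end{definition}

For $v=(v_1,\dots,v_{r-1})$, let $\D v$ and $\dot T[v]$ be the derivatives at $\xi=0$ of the product \eqref{fact} and of $T$ under $\omega\to\omega+\xi v$. An admissible $v$ is of the \emph{first kind} if $\D v$ is the same element of $\PP$ on all sheets.

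\begin{lemma}\label{first}
The map $\D$ is an isomorphism from the space of first kind functions onto $\PP$.
\end{lemma}

\begin{proof}
For $P\in\PP$, differentiate the resolvents of $L+\xi P$. By Proposition~\ref{flags} and Cauchy's estimate in $\xi$, the derivative is admissible, and $\D$ maps it to $P$.

Suppose now that $\D v=0$. Then $\omega+\xi v$ factorizes $L$ over $\C[\xi]/\xi^2$. On a main sheet, let $a$ be the least index with $v_a\ne0$, if there is one. Cancelling $B_{a-1}$, we find that $(\hbar\partial-y_r)\cdots(\hbar\partial-y_a)$ annihilates $\exp(\hbar^{-1}\int(y_a+\xi v_a))$. Therefore $(\hbar\partial-y_r)\cdots(\hbar\partial-y_{a+1})$ annihilates the nonzero function $v_a\exp(\hbar^{-1}\int y_a)$. Apply its factors one at a time. The last nonzero result is a multiple of $\exp(\hbar^{-1}\int y_k)$ with $k>a$. So $\exp(\hbar^{-1}\int(y_k-y_a))$ is a differential polynomial in $v_a$ and the $y_b$. This is impossible: that function grows faster than any power on an even ray, and it is multivalued at a regular infinity.

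Hence $v=0$ on the main sheets. Across each cut, the deformed flags form a first order deformation of a gallery with fixed extremities. By (B) this deformation is trivial, so $v=0$ everywhere.
\end{proof}

By Cauchy's theorem, the periods of a first kind function over the contours of a given type add up to zero. We obtain the \emph{period map}
\[
\I:\PP\longrightarrow\Bigl\{(c_\gamma)\in\C^\Gamma:\sum_{a(\gamma)=a}c_\gamma=0\text{ for all }a\Bigr\},\qquad \D v\longmapsto\Bigl(\oint_{\A_\gamma}v_{a(\gamma)}\,dx\Bigr)_{\gamma}.
\]
By \eqref{genus}, both spaces have dimension $\mathfrak g$. The map $\I$ is the differential of the filling fractions along $L+\PP$. In the setting of \cite{CEM} it is, up to normalization, the matrix assumed there to have full rank.

\section{Recursion kernel}\label{s4}

\subsection{Test functions and currents}

A \emph{test function} of $n$ variables is a bounded holomorphic function on $(\Omega^\eta)^n$ for some $\eta$. We identify it with its restrictions to thinner strips, and use the norms
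\[
\|\Phi\|_{\eta,\delta}=\sup_{(\Omega^\eta)^n}|\Phi|\,e^{-\delta\sum_i\ell(\lambda_i)} .
\]
A \emph{vector field} is a holomorphic function $f$ on some $\Omega^\eta$ with $f\lesssim\sigma/w$. Its norms are those of $wf/\sigma$.

A \emph{current} is a linear form on test functions that is bounded in the norm $\|\cdot\|_{\eta,\delta}$ for some $\delta>0$ and every small $\eta$. It is \emph{normalized} if it vanishes on functions that are locally constant in one of the variables. A linear map between these function spaces is \emph{tame} if for every $\delta'>0$ there is $\delta>0$ such that the map is bounded from $\|\cdot\|_{\eta,\delta}$ to $\|\cdot\|_{\eta',\delta'}$ for all small $\eta'<\eta$. A current composed with a tame map is a current. Currents and tame maps can also be applied to some of the variables, with the others as holomorphic parameters.

For $\lambda,\lambda'$ in strips of types $a,b$, put
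\[
\Delta f(\lambda,\lambda')=\frac{C_{ab}}2\,\frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'} .
\]
The maps $f\mapsto\Delta f$ and $f\mapsto fV'+\hbar f'$ are tame, by \eqref{sep} and Cauchy's estimates. So is the operation $f\otimes\phi\mapsto f\phi'$, which differentiates in the second variable and restricts to the diagonal. Vector fields are closed under $[f,g]=fg'-gf'$.

Let $e_x^a(\lambda)$ equal $1/(x-\lambda)$ on the strips of type $a$ and zero on the others. Define $\tilde e^a_x$ in the same way from the left side of \eqref{ker}. For a test function $\phi$, Cauchy's formula reads
\begin{equation}\label{cauchy}
\phi=\sum_\gamma\oint_{\A_\gamma}\phi(x)\,\tilde e_x^{\,a(\gamma)}\,dx .
\end{equation}
By \eqref{ker}, this integral converges absolutely on thinner strips in every norm with $\delta>0$. Applying it in each variable shows that finite sums of products are dense. So a current is determined by its values on products, and currents acting on different variables commute. It also shows that the formulas
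\[
W(x_1^{a_1},\dots,x_n^{a_n})=W(e_{x_1}^{a_1},\dots,e_{x_n}^{a_n}),\qquad W(\Phi)=\oint_\A\!\cdots\!\oint_\A\Phi\,W\,dx_1\cdots dx_n
\]
are inverse bijections between normalized currents and normalized admissible functions. In the second formula each variable has the type of its cycle. The admissibility bound follows from \eqref{ker}, and the function is recovered from its current by Cauchy's formula outside the strips. We identify the two notions. The resolvents $\omega_a$ correspond to the current $\mu(\phi)=\sum_\gamma\int_\gamma\rho\,\phi\,d\lambda$, which is not normalized.

For a vector field $f$, the residue theorem gives
\begin{equation}\label{dict}
\begin{gathered}
\oint_\A f(x)\,\frac12\sum_{b,c}C_{bc}\,e_x^b\otimes e_x^c\,dx=\Delta f,\qquad
\oint_\A\frac{f(x)\,e^{a}_x}{(x-x_1)^2}\,dx=f\cdot(e_{x_1}^{a})',\\
\oint_\A f(x)\sum_b\bigl(V_b'(x)-\hbar\partial_x\bigr)\tilde e_x^{\,b}\,dx=fV'+\hbar f' ,
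\end{gathered}
\end{equation}
where $x_1$ lies outside the cycles. These integrals converge in the same sense as \eqref{cauchy}. For the first one, note that a contour reaches infinity only if $m_\infty\ge1$.

\begin{lemma}\label{ext}
Let $Q$ be holomorphic on $\Omega_\gamma^{2\eta}\setminus\gamma$, with $Q\lesssim w\sigma^{-2}e^{-\delta\ell}$ outside each thinner strip. If $\oint_{\A_\gamma}fQ\,dx=0$ for all vector fields $f$, then $Q$ extends holomorphically across $\gamma$, and $Q\lesssim w\sigma^{-2}$ on $\Omega_\gamma^{\eta/2}$. Holomorphic dependence on parameters and uniformity of the bounds are preserved.
\end{lemma}

\begin{proof}
Let $b$ be a rational function, with zeros and poles in $S\cup\{x_*\}$, such that $|b|$ is comparable to $\sigma^2/w$ on the strips. For $x\in\Omega_\gamma^{\eta/2}\setminus\gamma$, the function $b(x')/(x'-x)$ is a vector field on a strip too thin to contain $x$. In Cauchy's formula for $bQ$ between that strip and $\Omega_\gamma^\eta$, the inner integral therefore vanishes, and
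\[
b(x)Q(x)=\oint_{\partial\Omega_\gamma^\eta}\frac{b(x')Q(x')}{x'-x}\,dx' .
\]
The right side is holomorphic and bounded on $\Omega_\gamma^{\eta/2}$.
\end{proof}

\subsection{The master operator}

Apply $\mu\otimes\mu$ to the first formula of \eqref{dict}, shrink the cycles onto the contours, and use \eqref{eq}. This gives
\begin{equation}\label{E00}
(\mu\otimes\mu)(\Delta f)=\mu(fH\rho)=\mu(fV'+\hbar f').
\end{equation}
The linearization of this equation is governed by the \emph{master operator}
\begin{equation}\label{Xi}
\Xi f(\lambda)=(fV'+\hbar f')(\lambda)-2\mu\bigl(\Delta f(\lambda,\cdot)\bigr)=\Bigl(\hbar\frac{(\rho f)'}{\rho}+H(\rho f)\Bigr)(\lambda).
\end{equation}
The second form follows from $2\mu(\Delta f(\lambda,\cdot))=(fH\rho-H(\rho f))(\lambda)$ and \eqref{eq}. By \eqref{dict}, every normalized admissible $v$ satisfies
\begin{equation}\label{dual}
\oint_\A f\,\dot T[v]\,dx=-v(\Xi f).
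\end{equation}

For small $\eta,\delta>0$, let $\mathcal E$ be the Banach space of holomorphic functions on $\Omega^\eta$ with finite norm $\|\cdot\|_{\eta,\delta}$. View $\C^\Gamma$ as the space of locally constant functions, and define an operator on $\mathcal E\oplus\C^\Gamma$ by
\[
\Theta(g,c)=\Bigl(\hbar g+\Lambda(\rho g)+c,\ \Bigl(\int_\gamma\rho g\,d\lambda\Bigr)_{\gamma}\Bigr).
\]

\begin{proposition}\label{inv}
The operator $\Theta$ is Fredholm of index zero, and it is invertible if and only if $\I$ is.
\begin{enumerate}
\item[(a)] If $\I$ is invertible, there is a tame map $\K$ from test functions to vector fields such that $\K\,\Xi f=f$, the function $\Xi\K\phi-\phi$ is locally constant, and $\K$ vanishes on locally constant functions.
\item[(b)] If $\I$ is not invertible, there is a vector field $f\ne0$ with $\Xi f$ locally constant.
\end{enumerate}
\end{proposition}

\begin{proof}
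By Lemma~\ref{H}, $\sigma\cdot(\Lambda(\rho g))'\lesssim\|g\|_{\eta,\delta}$ on $\Omega^\eta$. So the image of the unit ball under $g\mapsto\Lambda(\rho g)$ is equicontinuous and uniformly $O(1+\ell)$. It is relatively compact in $\mathcal E$ by the Arzel\`a--Ascoli theorem. Thus $\Theta-\hbar\,{\rm Id}$ is compact.

Suppose that $\Theta(g,c)=(\phi,0)$ with $\phi$ bounded. Then $\Lambda(\rho g)$ is bounded, and hence so is $g$. On each strip, $\rho g$ has a primitive that vanishes at both ends. Write this primitive as $\rho f$. Integrating from the nearer end and using \eqref{decay}, we obtain
\[
f\ \lesssim\ \|g\|_{\eta,\delta}\,\sigma e^{\delta\ell}\int_0^\infty e^{-(cw-\delta)t}\,dt\ \lesssim\ \|g\|_{\eta,\delta}\,\frac\sigma w\,e^{\delta\ell},
\]
where $c$ is the constant of \eqref{decay}. The same estimate holds with $\delta=0$, so $f$ is a vector field. Integration by parts gives $(H(\rho f))'=H(\rho g)$. By \eqref{Xi}, $\Xi f-\phi$ is therefore locally constant. Conversely, for any vector field $f$, the function $g=(\rho f)'/\rho$ is bounded on thinner strips, and $\Theta(g,c')=(\Xi f,0)$ for some $c'\in\C^\Gamma$. This proves (a) and (b) with $\Theta$ in place of $\I$, where $\K\phi=f$.

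Suppose $\Theta$ is invertible, and let $v$ be of the first kind with zero periods. By \eqref{U2}, $\dot T[v]$ is rational, regular on $X$, and $O(w\sigma^{-2}e^{-\ell})$. So the left side of \eqref{dual} vanishes for all $f$. Taking $f=\K\phi$ gives $v=0$. Hence $\I$ is invertible.

Suppose $\I$ is invertible, and let $\Theta(g,c)=0$. Let $v_a$ be the Cauchy transform of $\rho g$ over $\Gamma_a$. By Lemma~\ref{H}, $v$ is admissible and normalized. The jump of $\dot T[v]$, divided by $2\pi i$, is
\[
g\,\bigl(\hbar\rho'+\rho H\rho-V'\rho\bigr)+\rho\,\bigl(\hbar g'+H(\rho g)\bigr)=0 .
\]
By \eqref{local}, $\D v$ has no jump either. The bounds of Lemma~\ref{H} then give $\D v\in\PP$. So $v$ is of the first kind with zero periods, whence $v=0$, $g=0$ and $c=0$. Thus $\Theta$ is invertible for all small $\eta,\delta$. By injectivity, the maps $\K$ for different $\eta,\delta$ agree.
\end{proof}

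\subsection{The kernel $K$}

\begin{definition}
If $\I$ is invertible, the \emph{recursion kernel} is $K(x^b,z)=(\K e_x^b)(z)$.
\end{definition}

The kernel can be computed from the solutions of $L$ by quadratures and finite-dimensional linear algebra, because of the following characterization.

\begin{proposition}
Let $z$ lie on a contour of type $a$. Then $K(\cdot,z)$ is the only normalized admissible function $v$ for which $\D v$ is a single operator with rational coefficients, obeying at $S$ the bounds that define $\PP$, whose only pole in $X$ is at $z$ and has the polar part of
\[
A\circ\frac1{x-z}\circ B_{a-1}.
\]
Here $A$ and $B_{a-1}$ are the factors in \eqref{local}.
\end{proposition}

\begin{proof}
The normalized current $v(\phi)=(\K\phi)(z)$ satisfies $v(\Xi f)=f(z)$. By \eqref{dual} and Lemma~\ref{ext}, the function $\dot T[v]+1/(x-z)-1/(x-x_*)$ extends across every contour. Now apply \eqref{local}. The bounds at $S$ follow from admissibility. The difference of two functions with the stated properties is of the first kind and has zero periods, so it vanishes.
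\end{proof}

To recover $v$ from $\D v$ on a sheet, take a basis $\psi_i$ adapted to its flag, and put $\Psi_{ki}=(\hbar\partial)^{k-1}\psi_i$. Variation of constants gives
\[
v_b=\hbar\,\partial\operatorname{tr}\bigl[(\Psi_{[b]})^{-1}(\Psi\mathbf c)_{[b]}\bigr],\qquad \hbar\,\mathbf c_{ji}'=-(\Psi^{-1})_{jr}\,(\D v)\psi_i ,
\]
where $[b]$ denotes the upper left $b\times b$ block. For a polynomial Schr\"odinger operator we have $\D v=-(\hbar\partial+2y_1)v$, so that
\[
K(x,z)=-\frac1{\hbar\psi_1^2(x)}\int_\infty^x\psi_1^2(x')\Bigl(\frac1{x'-z}+P(x')\Bigr)dx',\qquad \deg P\le d-2 .
\]
The integral starts at the even end of the sheet, and $P$ is fixed by the periods. Up to sign, this is the kernel of \cite{CEM}.

\section{Correlation functions}\label{s5}

\subsection{The loop equations}

Put $W_1^{(0)}(x^a)=\omega_a(x)$. Let the other $W_n^{(h)}$, for $h\ge0$ and $n\ge1$, be symmetric admissible functions. Take a set $J=\{x_1^{a_1},\dots,x_n^{a_n}\}$ of points off the contours, a formal variable $\kappa$, and commuting variables $s_j$ with $s_j^2=0$. For $I\subset J$, let $s_I$ be the corresponding product. We introduce commuting symbols $\boldsymbol\omega_b(z)$ and a formal expectation $\langle\,\cdot\,\rangle$ whose joint cumulants are
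\[
\langle\boldsymbol\omega_{b_1}(z_1)\cdots\boldsymbol\omega_{b_k}(z_k)\rangle_c=\sum_{h\ge0}\sum_{I\subset J}\kappa^{h+k-1}s_I\,W^{(h)}_{k+|I|}(z_1^{b_1},\dots,z_k^{b_k},I).
\]
They can be differentiated and evaluated at coinciding points. Put
\[
\boldsymbol\zeta_a=\boldsymbol\omega_a(x)+\sum_j\frac{s_j\,(C^{-1})_{aa_j}}{(x-x_j)^2},\qquad \mathbf y_a=Y_a+\boldsymbol\zeta_a-\boldsymbol\zeta_{a-1},\qquad\boldsymbol\zeta_0=\boldsymbol\zeta_r=0 .
\]
Let $L_n^{(h)}(x;J)$ be the coefficient of $\kappa^hs_1\cdots s_n$ in
\begin{equation}\label{miura}
\bigl\langle(\hbar\partial-\mathbf y_r)\cdots(\hbar\partial-\mathbf y_1)\bigr\rangle .
\end{equation}
It is a differential operator in $x$, defined on each sheet separately, and $L_0^{(0)}=L$.

\begin{definition}\label{loop}
For $(h,n)\ne(0,0)$, the \emph{loop equation} of order $(h,n)$ requires that, for every $k$, the coefficient of $(\hbar\partial)^{r-k}$ in $L_n^{(h)}(x;J)$ be one rational function of $x$, the same on all sheets. Its poles must lie in $S\cup\{x_1,\dots,x_n\}$, and it must be $o(w^{k-1}\sigma^{-k})$ at $S$.
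\end{definition}

For a polynomial Schr\"odinger operator only $k=2$ contributes. The condition then says that, after the poles at the $x_j$ are subtracted, one is left with a sheet-independent polynomial of degree at most $d-2$. This is the loop equation of \cite{CEM}, apart from the convention for the double pole of the two-point function.

\subsection{Definition and properties of the correlation functions}

\begin{definition}
Let $\I$ be invertible. Starting from $W_1^{(0)}=\omega$, define for $(h,n)\ne(0,0)$
\begin{equation}\label{rec}
W_{n+1}^{(h)}(x_0^{a_0},J)=\oint_\A K(x_0^{a_0},x)\,R_n^{(h)}(x;J)\,dx ,
\end{equation}
where
\begin{align*}
R_n^{(h)}(x;J)={}&\frac12\sum_{b,c}C_{bc}\Bigl[W_{n+2}^{(h-1)}(x^b,x^c,J)+\sideset{}{'}\sum_{h',\,I\subset J}W^{(h')}_{|I|+1}(x^b,I)\,W^{(h-h')}_{n-|I|+1}(x^c,J\setminus I)\Bigr]\\
&+\sum_{j=1}^n\frac{W_n^{(h)}(x^{a_j},J\setminus\{x_j^{a_j}\})}{(x-x_j)^2}.
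\end{align*}
The prime excludes the products that contain $W_1^{(0)}$. Terms of negative genus are zero, and $x_0,\dots,x_n$ lie outside the cycles.
\end{definition}

\begin{theorem}\label{main}
Let $L$ be an operator of any order $r\ge2$ with a sectorwise factorization.
\begin{enumerate}
\item[(a)] If $\I$ is invertible, the integrals \eqref{rec} converge. They define admissible, normalized functions that are symmetric in all their arguments.
\item[(b)] These functions satisfy all the loop equations of Definition~\ref{loop}. No other symmetric, admissible, normalized family does.
\item[(c)] If $\I$ is not invertible, no admissible, normalized function $W_2^{(0)}$ satisfies the loop equation of order $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is proved in Appendix~\ref{appA}, and parts (b) and (c) in Appendix~\ref{appB}.
\end{proof}

\begin{remark}
Multiplying $\hbar$, $Y$ and $\omega$ by a constant $\lambda$ leaves the flags unchanged and divides $K$ by $\lambda$. By induction, $W_n^{(h)}$ is multiplied by $\lambda^{2-2h-n}$. Thus the homogeneity theorem of \cite{CEM} also holds in every order.
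\end{remark}

\section{Deformations and the free energy}\label{s6}

\subsection{Generic operators}

We call $L$ \emph{nondegenerate} if it has a sectorwise factorization with $\I$ invertible. We fix the isotopy class of the cuts. The contours themselves may depend on $L$.

\begin{theorem}\label{generic}
For every choice of $r$, $S$, $(m_p)$, $\hbar$, cuts and reduced word, the nondegenerate operators form a connected, open, dense subset of $\M$ of full measure. On the other hand, there are operators $(\hbar\partial)^2-U(x)$, with $U$ a quartic polynomial, that have a sectorwise factorization for which $\I$ is not invertible.
\end{theorem}

\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

For instance, Theorem~\ref{main}(a,b) applies to almost every Fuchsian operator of order $r$ with three singular points. There is then one cut, and $\mathfrak g=(r-1)(r-2)/2$ is the number of accessory parameters.

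\subsection{Variation of the potentials}

Near a nondegenerate operator, the coefficients of the $Y_a$ and the filling fractions $\epsilon_\gamma$ are coordinates on $\M$. A dot denotes a derivative in the $Y_a$ at fixed $\epsilon_\gamma$. We fix primitives $V$ on the strips that depend linearly on $Y$. Then $\dot V\lesssim w+\ell$, so we first need to enlarge the class of test functions.

Allow test functions and vector fields an extra factor $(w(1+\ell))^M$ in each variable, with $M$ arbitrary. In the norms, replace the weight $e^{\delta\ell}$ by $w^Me^{\delta\ell}$. By \eqref{decay}, $\rho$ decreases faster than every power of $1/w$ at the irregular points. So $\mu$ is continuous for every $M$, Lemma~\ref{H} still applies to $\rho g$, and the proof of Proposition~\ref{inv} holds with the new weights. The other tame maps at most increase $M$. Products remain dense: apply \eqref{cauchy} to $b\phi$, with $b$ rational and $|b|$ comparable to $w^{-M}$. The construction of Appendix~\ref{appA} therefore extends the symmetric currents $W_n^{(h)}$ to this class.

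\begin{theorem}
Near a nondegenerate operator, the $W_n^{(h)}$ depend holomorphically on $L$, and
\[
\dot W_n^{(h)}(J)=-W_{n+1}^{(h)}(\dot V,J)\qquad(h\ge0,\ n\ge1).
\]
For every $h\ge0$ there is locally a holomorphic function $\mathcal F_h$, unique up to a function of the filling fractions, such that $\dot{\mathcal F}_h=-W_1^{(h)}(\dot V)$.
\end{theorem}

\begin{proof}
The density $\rho$ and the invertible operator $\Theta$ are holomorphic in $L$, and \eqref{decay} is locally uniform. So all the currents are holomorphic in $L$, with locally uniform bounds. Their derivatives are currents by Cauchy's estimate.

We use the notation of Appendix~\ref{appA}. The explicit dependence of $E_f$ on $V$ and $\phi$ is through $\phi-V$. Differentiate the equation $E_f=0$ in the parameters, differentiate it in $\phi$ in the direction $\dot V$, and add the results. We get $\nabla_f\mathcal X=0$ for $\mathcal X=\dot\W+\partial_{\dot V}\W$. All the currents in $\mathcal X$ are normalized, since the $\epsilon_\gamma$ are fixed. Discard the terms independent of $\phi$, which $\nabla_f$ annihilates. If a nonzero series remained, its part of lowest degree would be annihilated by every $\partial_{\Xi f}$. By Proposition~\ref{inv}(a), that part would vanish. This proves the first formula.

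This formula and the symmetry of $W_2^{(h)}$ show that the one-form $-W_1^{(h)}(dV)$ is closed at fixed $\epsilon$. Its primitive is $\mathcal F_h$.
\end{proof}

\section{Application: eigenvalue models}\label{s7}

This section gives an interpretation and is not used in the proofs. Place $n_\gamma$ eigenvalues on each contour $\gamma$, and let $a_i$ be the type of the contour that carries $\lambda_i$. The $A_{r-1}$ quiver $\beta$-ensemble has the integrand
\[
\prod_{i<j}(\lambda_i-\lambda_j)^{\beta C_{a_ia_j}}\prod_ie^{-\sqrt{\beta/\kappa}\;V_{a_i}(\lambda_i)} .
\]
Put
\[
\hbar=\sqrt\kappa\,\Bigl(\sqrt\beta-\frac1{\sqrt\beta}\Bigr),\qquad\epsilon_\gamma=\sqrt{\kappa\beta}\;n_\gamma,\qquad\boldsymbol\omega_a(x)=\sum_{i:\,a_i=a}\frac{\sqrt{\kappa\beta}}{x-\lambda_i}.
\]
Formal invariance of the integral under $\lambda_i\to\lambda_i+\xi f(\lambda_i)$ is the equation $E_f=0$ of Appendix~\ref{appA}. Theorem~\ref{main} thus solves the Schwinger--Dyson equations of this model in powers of $\kappa$, at fixed $\hbar$ and $\epsilon_\gamma$. Regular singular points of $L$ correspond to logarithmic terms in the potentials. We make no claim about the asymptotics of the integral itself.

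\section{Conclusion}

For operators of any order with singular points of generic type, the sectorwise loop equations are solved by one quadratic recursion. Given a sectorwise factorization, the only obstruction is the vanishing of $\det\I$. This obstruction does occur, but only on a set of measure zero.

Two questions remain open here. The first concerns singular points that are resonant, ramified, or have coinciding leading exponents. These include the operators of the general two-matrix model, and they need a different system of contours. The second is the construction of $\mathcal B$-cycles for $r>2$, which should fix the dependence of $\mathcal F_h$ on the filling fractions alone.

\appendix

\section{Appendix: construction and symmetry}\label{appA}

We prove Theorem~\ref{main}(a). Given symmetric currents $W_n^{(h)}$ with $W_1^{(0)}=\mu$, form the formal series
\[
\W(\phi)=\sum_{h\ge0,\,n\ge1}\frac{\kappa^{h-1}}{n!}\,W_n^{(h)}(\phi,\dots,\phi).
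\]
For a test function $\chi$, let $\partial_\chi$ be the derivative in $\phi$ in the direction $\chi$. For a test function $\Phi$ of two variables, let $\partial^2_\Phi$ be the second derivative evaluated on $\Phi$. For a vector field $f$, put
\[
\LL_f=\kappa^2\partial^2_{\Delta f}-\kappa\,\partial_{fV'+\hbar f'}+\kappa\,\partial_{f\phi'},\qquad E_f=e^{-\W}\LL_f\,e^{\W}.
\]
Each coefficient of $E_f$ is a finite sum of products of currents composed with tame maps.

The constant term of $E_f$ vanishes by \eqref{E00}. For $(h,n)\ne(0,0)$, the term of order $\kappa^h$ and of degree $n$ in $\phi$, polarized on $J=(\phi_1,\dots,\phi_n)$, is
\begin{equation}\label{Ehn}
-W_{n+1}^{(h)}(\Xi f,J)+R_n^{(h)}(f;J),
\end{equation}
where
\begin{align*}
R_n^{(h)}(f;J)={}&W_{n+2}^{(h-1)}(\Delta f,J)+\sideset{}{'}\sum_{h',I}\Bigl(W^{(h')}_{|I|+1}(\cdot,I)\otimes W^{(h-h')}_{n-|I|+1}(\cdot,J\setminus I)\Bigr)(\Delta f)\\
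&+\sum_jW_n^{(h)}(f\phi_j',J\setminus\{\phi_j\}).
\end{align*}
By \eqref{dict}, for $\phi_j=e^{a_j}_{x_j}$ this equals $\oint_\A f(x)R_n^{(h)}(x;J)\,dx$.

\begin{lemma}
We have $[\LL_f,\LL_g]=-\kappa\,\LL_{[f,g]}$.
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
[\partial_{f\phi'},\partial_{g\phi'}]=-\partial_{[f,g]\phi'},\qquad[\partial_{f\phi'},\partial_\chi]=-\partial_{f\chi'},\qquad[\partial_{f\phi'},\partial^2_\Phi]=-\partial^2_{f\cdot\Phi},
\]
where $f\cdot\Phi=(f(\lambda)\partial_\lambda+f(\lambda')\partial_{\lambda'})\Phi$. The last relation is checked on products and extended by density. Locally $\Delta f=f\cdot\frac12C_{ab}\log(\lambda-\lambda')$, so $f\cdot\Delta g-g\cdot\Delta f=\Delta[f,g]$. Finally,
\[
f(gV'+\hbar g')'-g(fV'+\hbar f')'=[f,g]V'+\hbar[f,g]' .\qedhere
\]
\end{proof}

Conjugation gives $e^{-\W}\circ\LL_f\circ e^{\W}=\nabla_f+E_f$, where $\nabla_f=\LL_f+2\kappa^2\partial_{\W'(\Delta f)}$ and the differential $\W'$ is applied to one variable of $\Delta f$. Applying the lemma to $e^\W$, we obtain for any choice of symmetric currents
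\begin{equation}\label{bianchi}
\nabla_fE_g-\nabla_gE_f=-\kappa\,E_{[f,g]} .
\end{equation}
Give $\phi$ degree $1$ and $\kappa$ degree $2$. Then $\nabla_f$ is the sum of $-\kappa\,\partial_{\Xi f}$, which raises the degree by one, and of terms that raise it by at least two.

We argue by induction on $k\ge1$. Suppose that symmetric currents $W_n^{(h)}$ have been constructed for $2h+n\le k$, all normalized except $\mu$, and that every $E_f$ vanishes in degrees less than $k$. For $k=1$ this is \eqref{E00}. Set the remaining currents equal to zero for the moment. By \eqref{Ehn}, the part $E_f^{[k]}$ of degree $k$ then consists of the $R_n^{(h)}(f;\cdot)$ with $2h+n=k$. The right side of \eqref{bianchi} starts in degree $k+2$. So in degree $k+1$ that identity reads $\partial_{\Xi f}E_g^{[k]}=\partial_{\Xi g}E_f^{[k]}$. For $n\ge1$ this says
\begin{equation}\label{symR}
R_n^{(h)}(g;\Xi f,\phi_2,\dots,\phi_n)=R_n^{(h)}(f;\Xi g,\phi_2,\dots,\phi_n).
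\end{equation}

For $2h+n=k$, define
\begin{equation}\label{recc}
W_{n+1}^{(h)}(\phi_0,\phi_1,\dots,\phi_n)=R_n^{(h)}(\K\phi_0;\phi_1,\dots,\phi_n).
\end{equation}
The right side is built from currents and tame maps, so it defines a current in $n+1$ variables. This current is normalized. Indeed, $\K$ annihilates locally constant functions, and every term of $R_n^{(h)}$ vanishes if one of $\phi_1,\dots,\phi_n$ is locally constant. It is symmetric in $\phi_1,\dots,\phi_n$ by construction. Taking $g=\K\phi_0$ and $f=\K\phi_1$ in \eqref{symR} shows that it is symmetric in $\phi_0$ and $\phi_1$. Since $\K\,\Xi f=f$, the expression \eqref{Ehn} vanishes for all $f$. This completes the induction.

On the functions $e_{x_j}^{a_j}$, formula \eqref{recc} is \eqref{rec}. This proves part (a), and it also shows that $E_f=0$ for every vector field $f$. \qed

\section{Appendix: proof of the loop equations}\label{appB}

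We prove Theorem~\ref{main}(b) and (c). Take $\phi=\sum_js_je_{x_j}^{a_j}$, and let $\phi_b$ be its component of type $b$. The expectation of Sec.~\ref{s5} is obtained by letting $\boldsymbol\omega_b(z)$ act on $e^\W$ as $\kappa\,\partial_{e_z^b}$ and dividing by $e^\W$.

The double poles in $\boldsymbol\zeta_a$ can be absorbed into the $Y_a$, which changes $V_b'$ into $V_b'-\phi_b'$. Hence \eqref{U2} and \eqref{local} hold for the product in \eqref{miura}, with these shifted $Y_a$ and with $T$ replaced by
\[
\mathbf T=\frac12\sum_{b,c}C_{bc}\,\boldsymbol\omega_b\boldsymbol\omega_c+\sum_b\bigl(\hbar\boldsymbol\omega_b'-(V_b'-\phi_b')\boldsymbol\omega_b\bigr).
\]
By \eqref{dict} and \eqref{E00}, for any symmetric, admissible, normalized family,
\begin{equation}\label{TE}
\oint_\A f(x)\bigl(\langle\mathbf T(x)\rangle-T(x)\bigr)dx=E_f(\phi).
\end{equation}
All statements below are meant coefficientwise in $\kappa$ and the $s_j$.

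\medskip\noindent\emph{The loop equations hold.} Let $\gamma$ have type $a$, and take points $z_1^{b_1},\dots,z_k^{b_k}$ with $k\ge0$ and all $b_i\ne a$. Let $Q(x;z)$ be the joint cumulant of $\mathbf T(x)-T(x)$ and the $\boldsymbol\omega_{b_i}(z_i)$. If $f$ is supported on the strip around $\gamma$, then $f\cdot(e_{z_i}^{b_i})'=0$. So the derivatives $\partial_{e^{b_i}_{z_i}}$ commute with $\LL_f$, and
\[
\oint_{\A_\gamma}f(x)\,Q(x;z)\,dx=\kappa^k\,\partial_{e_{z_1}^{b_1}}\cdots\partial_{e_{z_k}^{b_k}}E_f=0 .
\]
Admissibility gives $Q\lesssim(w\sigma^{-2}e^{-\delta\ell})(x)\prod_i\sigma(z_i)^{-1}$ for $x$ in the strip at a distance bounded below from $\gamma$. This bound is uniform for the $z_i$ in the whole strip, because $b_i\ne a$. By Lemma~\ref{ext}, $Q$ extends holomorphically to all $x,z_1,\dots,z_k$ in a thinner strip, with at most power growth at its ends.

By \eqref{local}, each coefficient of the product in \eqref{miura} is affine in $\mathbf T(x)$ and its derivatives. The factors multiplying them are differential polynomials in the $\boldsymbol\omega_b(x)$, $b\ne a$, with rational coefficients. Expand the expectation in cumulants. A cumulant that does not contain $\mathbf T$ is holomorphic across $\gamma$. A cumulant that contains it is obtained from some $Q(x;z)$, or from the rational function $T$, by differentiating and setting $z_i=x$.

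Hence the coefficients of $L_n^{(h)}$ are holomorphic across every contour. They are therefore meromorphic on $X$, with poles only at the $x_j$, and they have at most power growth at $S$. So they are rational.

Their order at $p\in S$ can be read along a ray or spiral that stays away from the contours. The coefficient of $(\hbar\partial)^{r-k}$ is a sum of monomials of weight $k$, where each $\mathbf y_a$ and each derivative has weight one. Each factor contributes at most $O(w/\sigma)$. For $(h,n)\ne(0,0)$, at least one factor comes from an admissible function or from $(x-x_j)^{-2}$, and it contributes $O(\sigma^{-1}e^{-\delta\ell})$. The total is $o(w^{k-1}\sigma^{-k})$, as required.

\medskip\noindent\emph{Uniqueness.} Let a symmetric, admissible, normalized family satisfy the loop equations. By \eqref{U2}, $\langle\mathbf T\rangle-T$ is holomorphic on thin strips and is $O(w\sigma^{-2}e^{-\ell})$ there. So the left side of \eqref{TE} vanishes. Therefore \eqref{Ehn} vanishes for all $f$ when $\phi_j=e_{x_j}^{a_j}$. The choice $f=\K e_{x_0}^{a_0}$ gives \eqref{rec}, which determines the family.

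\medskip\noindent\emph{Necessity.} Let $W_2^{(0)}$ be admissible and normalized, and let it satisfy the loop equation of order $(0,1)$. The same argument gives
\[
W_2^{(0)}(\Xi f,e_x^a)=\mu\bigl(f\cdot(e_x^a)'\bigr)=-\int_{\Gamma_a}\frac{(\rho f)'(\lambda)}{x-\lambda}\,d\lambda
\]
for every vector field $f$. If $\I$ is not invertible, take $f$ from Proposition~\ref{inv}(b). The left side vanishes for all $x$ and $a$, so $(\rho f)'=0$. Since $\rho f$ tends to zero at the ends and $\rho$ has no zeros, $f=0$. This is a contradiction. \qed

\section{Appendix: proof of Theorem~\ref{generic}}\label{appC}

We first construct one nondegenerate operator, with small filling fractions, and then use analyticity.

\medskip\noindent\emph{Step 1: choice of the potentials.} The integral $M_\gamma=\int_\gamma e^{V/\hbar}d\lambda$ is a holomorphic function on the convex set of allowed potentials $V=V_{a(\gamma)}$. We claim that it is not identically zero.

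Suppose it is. Choose $V$ with $\Re\bigl((1+i\tau)\operatorname{res}_pV'/\hbar\bigr)>1$ at each finite regular point. If infinity is regular, also require $e^{V/\hbar}$ to be multivalued there. Differentiating $M_\gamma$ in the coefficients of $V$, and lowering a residue of $V'/\hbar$ by one, we find $\int_\gamma P\,e^{V/\hbar}d\lambda=0$ for
\[
P=\lambda^j\quad(0\le j\le m_\infty),\qquad P=(\lambda-p)^{-j}\quad(1\le j\le m_p+1).
\]
The quotient $(V'(x)-V'(\lambda))/(x-\lambda)$ is a linear combination of these functions of $\lambda$. Integration by parts then shows that $G(x)=\int_\gamma e^{V(\lambda)/\hbar}d\lambda/(x-\lambda)$ satisfies $\hbar G'=V'G$. So $G$ is locally a multiple of $e^{V/\hbar}$.

Every component of $X\setminus\gamma$ contains an even end. On an even ray, $G\lesssim1/\sigma$ while $e^{V/\hbar}$ grows exponentially. At a regular infinity, $G$ is single-valued while $e^{V/\hbar}$ is not. Hence $G=0$, which contradicts its nonzero jump across $\gamma$.

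We can therefore fix $Y$ so that all $M_\gamma\ne0$ and the data $(Y,0)$ are nonresonant.

\medskip\noindent\emph{Step 2: small filling fractions.} Consider the Banach space of holomorphic functions $\chi$ on $\Omega^\eta$ that vanish at the base points, with norm $\sup\sigma|\chi'|$. In this space $\chi\lesssim\|\chi\|(1+\ell)$. For $z\in\C^\Gamma$ put
\[
\rho=z_\gamma\,e^{V/\hbar+\chi}\qquad\text{on }\Omega^\eta_\gamma .
\]
For $\chi$ in a small fixed ball, $\rho\lesssim|z|\,\sigma^{-1}e^{-c\ell}$ with $c>0$. By Lemma~\ref{H}, the map $\chi\mapsto-\hbar^{-1}\Lambda\rho$ is holomorphic and $O(|z|)$ on this ball. For small $z$ it is therefore a contraction of the closed ball of half the radius. Its fixed point is $O(|z|)$ and depends holomorphically on $z$ and $V$. The corresponding $\rho$ satisfies \eqref{eq}.

Define $\omega_a$ by \eqref{dens}, put $t_a=\int_{\Gamma_a}\rho$, and define $L$ by \eqref{fact}. By \eqref{eq}, $T$ has no jump, and by \eqref{local} neither has $L$. Lemma~\ref{H} gives property (ii) of Definition~\ref{sw}. Hence the coefficients of $L$ are rational, and their first $m_p+1$ Laurent coefficients at each $p$ are those prescribed by $(Y,t)$. So $L\in\M$. If all $z_\gamma\ne0$, we have obtained a sectorwise factorization of $L$.

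In the operator $\Theta$, divide the component $\int_\gamma\rho g$ by $z_\gamma$. As $z\to0$, the resulting operator converges in norm to
\[
(g,c)\longmapsto\Bigl(\hbar g+c,\ \Bigl(\int_\gamma e^{V/\hbar}g\,d\lambda\Bigr)_\gamma\Bigr).
\]
This operator is invertible because all $M_\gamma\ne0$. By Proposition~\ref{inv}, $L$ is nondegenerate when the $z_\gamma$ are small and nonzero.

\medskip\noindent\emph{Step 3: analyticity.} By Proposition~\ref{flags}, the operator just constructed satisfies (G1)--(G3). The failure of (G1) is an analytic condition on $\M$. So (G1) holds on the complement $\M_1$ of a proper analytic subset, and $\M_1$ is connected. On $\M_1$ the flags of all sheets are holomorphic in $L$. So (G2) holds on the complement $\M_2$ of a proper analytic subset of $\M_1$.

Consider the pairs $(L,x)\in\M_2\times X$ at which (G3) fails. Locally they are the common zeros of a family of holomorphic functions, namely the products $D_1\cdots D_{r-1}$ for all sheets and all paths. They thus form an analytic set. Its projection to $\M_2$ is proper: near $S$, locally uniformly in $L$, the flag of a sheet whose closure contains $x$ has no pole at $x$. By Remmert's proper mapping theorem the image is analytic, and it misses our example. Let $\M_3$ be its complement. It is connected, and every operator in it has a sectorwise factorization.

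Let $D_a^+$ and $D_a^-$ be the Wronskians on the left and right of a contour $\gamma$ of type $a$. Then $2\pi i\,\epsilon_\gamma/\hbar$ is the increment of $\log(D_a^-/D_a^+)$ along $\gamma$. This ratio has finite nonzero limits at the two ends. A different choice of contours can therefore change $\epsilon_\gamma$ only by an element of $\hbar\mathbb Z$, and it does not change $\I$. So $\det\I$ is a holomorphic function on $\M_3$, and it is nonzero at our example.

The nondegenerate operators are thus obtained from $\M$ by removing a proper analytic subset four times in succession. This proves the first assertion.

\medskip\noindent\emph{Step 4: a degenerate example.} Take $r=2$, $S=\{\infty\}$, $Y_2=-Y_1=V'/2$ and $V/\hbar=x^3/3-sx$. There are two contours. Let one of them join the directions $\arg x=\pm\pi/3$, so that its integral $M_\gamma(s)$ equals $\pm2\pi i\operatorname{Ai}(s)$.

The construction of $L$ in Step 2 does not require $M_\gamma\ne0$. Here it gives quartic Schr\"odinger operators, and near a zero of $\operatorname{Ai}$ we have, uniformly in $s$,
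\[
\det\Bigl(\frac{\partial\epsilon_\gamma}{\partial z_{\gamma'}}\Bigr)=\prod_\gamma M_\gamma(s)+O(|z|).
\]
The product is not identically zero. By Hurwitz's theorem, for all small nonzero $z_\gamma$ the determinant vanishes at some $s$. Let $\dot z\ne0$ be a null vector there. Differentiating $\hbar\chi+\Lambda\rho=0$ in the direction $\dot z$ gives $\Theta(\dot\rho/\rho,\,-\hbar\dot z/z)=0$. By Proposition~\ref{inv}, $\I$ is not invertible. \qed

\begin{thebibliography}{99}
\small

\bibitem{ABCO} J.~E.~Andersen, G.~Borot, L.~Chekhov, N.~Orantin, \emph{The ABCD of topological recursion}, arXiv:1703.03307.

\bibitem{BJL} W.~Balser, W.~B.~Jurkat, D.~A.~Lutz, \emph{Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations}, J. Math. Anal. Appl. 71 (1979), 48--94.

\bibitem{BE} R.~Belliard, B.~Eynard, \emph{Integrability of $\mathcal W(\mathfrak{sl}_d)$-symmetric Toda conformal field theories I: Quantum geometry}, arXiv:1801.03433.

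\bibitem{BEMP} M.~Berg\`ere, B.~Eynard, O.~Marchal, A.~Prats-Ferrer, \emph{Loop equations and topological recursion for the arbitrary-$\beta$ two-matrix model}, arXiv:1106.0332.

\bibitem{BBCC} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig, \emph{Whittaker vectors for $\mathcal W$-algebras from topological recursion}, arXiv:2104.04516.

\bibitem{BEO} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion, and applications}, arXiv:1303.5808.

\bibitem{CEM1} L.~Chekhov, B.~Eynard, O.~Marchal, \emph{Topological expansion of the Bethe ansatz, and quantum algebraic geometry}, arXiv:0911.1664.

\bibitem{CEM} L.~Chekhov, B.~Eynard, O.~Marchal, \emph{Topological expansion of $\beta$-ensemble model and quantum algebraic geometry in the sectorwise approach}, arXiv:1009.6007.

\bibitem{CER} L.~Chekhov, B.~Eynard, S.~Ribault, \emph{Seiberg--Witten equations and non-commutative spectral curves in Liouville theory}, arXiv:1209.3984.

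\bibitem{CPT} I.~Coman, E.~Pomoni, J.~Teschner, \emph{Toda conformal blocks, quantum groups, and flat connections}, arXiv:1712.10225.

\bibitem{DG} C.~Dworaczek Guera, \emph{Asymptotics of the partition function for $\beta$-ensembles at high temperature}, arXiv:2405.04199.

\bibitem{DGM} C.~Dworaczek Guera, R.~Memin, \emph{CLT for real $\beta$-ensembles at high temperature}, arXiv:2301.05516.

\bibitem{EM} B.~Eynard, O.~Marchal, \emph{Topological expansion of the Bethe ansatz, and non-commutative algebraic geometry}, arXiv:0809.3367.

\bibitem{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, arXiv:math-ph/0702045.

\bibitem{FL} V.~A.~Fateev, S.~L.~Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Int. J. Mod. Phys. A3 (1988), 507--520.

\bibitem{JMU} M.~Jimbo, T.~Miwa, K.~Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981), 306--352.

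\bibitem{KMMMP} S.~Kharchev, A.~Marshakov, A.~Mironov, A.~Morozov, S.~Pakuliak, \emph{Conformal matrix models as an alternative to conventional multi-matrix models}, Nucl. Phys. B404 (1993), 717--750.

\bibitem{KS} M.~Kontsevich, Y.~Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.

\bibitem{MV} E.~Mukhin, A.~Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. 6 (2004), 111--163.

\bibitem{Sib} Y.~Sibuya, \emph{Perturbation of linear ordinary differential equations at irregular singular points}, Funkcial. Ekvac. 11 (1968), 235--246.

\bibitem{Spr} T.~A.~Springer, \emph{Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
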